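\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathsf{U}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\err}{\mathsf{err}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{Prime Counter Nets in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A counter net is a finite automaton with counters that must stay non-negative and cannot be tested for zero. A net with $k$ counters is prime if its language is not a finite intersection of languages of nets with fewer counters. Almagor, Avni, Sinclair-Banks and Yeshurun found a prime net with two counters, and conjectured that a natural bin-covering language gives one with $k$ counters for every $k$.

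We prove this conjecture. In fact, the language is not even a Boolean combination of languages of lower-dimensional nets, and this remains true with $\eps$-transitions and with geometric dimension in place of the number of counters. We also show that primality and dimension-minimality are $\Pi^0_2$-complete in every fixed dimension $k\ge 2$. Finally, we determine the exact trade-off between the dimension and the number of factors in a decomposition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{$k$-dimensional Counter Net} ($k$-CN) reads a word as a nondeterministic finite automaton does, and each of its transitions adds a vector of integers to $k$ counters. A run is blocked if a counter would fall below zero, and it accepts if it ends in an accepting state. The languages of counter nets are thus the coverability languages of Vector Addition Systems with States (VASS).

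The cost of analysing such systems depends heavily on the dimension. Reachability, for instance, is PSPACE-complete with two counters and binary updates~\cite{Blondin21}, and Ackermann-complete in general~\cite{CO21,Leroux21,LS19}. One would therefore like to replace a given net by nets with fewer counters. Almagor, Avni, Sinclair-Banks and Yeshurun~\cite{AASY24} formalised this in two ways. A $k$-CN is \emph{dimension-minimal} if no single net of lower dimension has the same language. It is \emph{prime} if its language is not even a finite intersection of languages of nets of lower dimension.

Every deterministic net is the intersection of its projections to single counters~\cite{AASY24}, so primality in dimension $k\ge2$ has to come from nondeterminism. The main theorem of~\cite{AASY24} is that a prime $2$-CN exists. The existence of a prime $k$-CN was left open there for every $k\ge 3$, and the following candidate was proposed.

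\begin{example}
\label{xmp:Lk}
The language $L_k$ consists of the words
\[
a^{m_1}\#a^{m_2}\#\cdots a^{m_t}\#\;b_1^{n_1}\#b_2^{n_2}\#\cdots\#b_k^{n_k}\qquad(t\ge1)
\]
for which there are pairwise disjoint $I_1,\dots,I_k\subseteq\{1,\dots,t\}$ with $\sum_{i\in I_j}m_i\ge n_j$ for every $j$. We call the blocks $a^{m_i}$ \emph{segments} and the numbers $n_j$ \emph{targets}. A word is in $L_k$ when its segments can be distributed among $k$ bins so that each bin meets its target. For instance, segments of lengths $5,4,3,3$ can meet the targets $6,5,4$, but not the targets $5,5,5$. Conjecture~1 of~\cite{AASY24} states that $L_k$ is the language of a prime $k$-CN.
\end{example}

Primality was first studied for regular languages~\cite{KM15}, where the factors must have fewer states, and deciding it there was recently shown to be EXPSPACE-complete~\cite{Delb26}. For counters, it is known in several models that one machine with $k$ counters cannot always be replaced by one machine with $k-1$. See~\cite{FMR68,Greibach78} for classical results, \cite{AASY24} for counter nets, and~\cite{Okubo26} for VASS with reachability acceptance and $\eps$-transitions. Such hierarchies do not settle primality, since $n$ factors of dimension $k-1$ have $n(k-1)$ counters between them and $n$ is arbitrary.

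In Section~\ref{sec:prime} we prove the conjecture for all $k$, in a stronger form (Theorem~\ref{thm:main}). The language $L_k$ is not a Boolean combination of languages of $(k-1)$-CNs. The factors may even have $\eps$-transitions and any number of counters, provided that the effects of their cycles span a space of dimension less than $k$. We keep the outline of the two-counter proof in~\cite{AASY24}, which looks for a segment that can be pumped in all factors at once. We replace its analysis of cycles by limits along an ultrafilter, taken in a particular order, and its pigeonhole argument by Ramsey's theorem. For a variant of $L_k$ with boundedly many segments, the number of factors needed is given exactly by Ramsey numbers (Proposition~\ref{prop:ramsey}).

In Section~\ref{sec:pi2} we turn to the decision problems. Primality and dimension-minimality were shown to be undecidable for $2$-CNs in~\cite{AASY24}. We show that both are $\Pi^0_2$-complete for every fixed $k\ge2$ (Theorem~\ref{thm:pi2}). In particular, no algorithm can enumerate the nets that have a decomposition.

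In Section~\ref{sec:tradeoff} we describe all the ways in which a concatenation of the languages $L_k$ can be decomposed (Theorem~\ref{thm:packing}). It follows that intersections of $n$ nets of dimension $d$ can always be rewritten as intersections of $n'$ nets of dimension $d'$ if and only if $n\le n'\lfloor d'/d\rfloor$. Section~\ref{sec:discussion} lists some remaining questions.

\section{Preliminaries}
\label{sec:prelim}

Let $\bbN=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. The $j$-th entry of a vector $\vec v$ is $\vec v[j]$, and $\vec e_j$ is the $j$-th unit vector. A word $w$ has length $|w|$ and contains $|w|_\sigma$ occurrences of the letter $\sigma$.

\paragraph{Counter nets.}
A \emph{$d$-CN} is a tuple $\cA=\langle\Sigma,Q,Q_0,\delta,F\rangle$ with a finite alphabet $\Sigma$, a finite set of states $Q$, initial states $Q_0\subseteq Q$, accepting states $F\subseteq Q$, and a finite set of transitions $\delta\subseteq Q\times\Sigma\times\bbZ^d\times Q$. An \emph{$\eps$-CN} may also have transitions labelled by the empty word $\eps$. The set of \emph{configurations} is $X=Q\times\bbN^d$. A transition $(p,\sigma,\vec e,q)$ has \emph{effect} $\vec e$, and leads from $(p,\vec v)$ to $(q,\vec v+\vec e)$ provided that both are configurations. A word is \emph{accepted from} a configuration if some run from that configuration reads it and ends in a state of $F$. The language $\lang(\cA)$ consists of the words accepted from $Q_0\times\{\vec 0\}$. Runs are \emph{monotone}: adding a fixed vector of $\bbN^d$ to all configurations of a run gives a run.

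Let $\Cyc\subseteq\mathbb{Q}^d$ be the vector space spanned by the effects of the cycles in the transition graph. Its dimension, which is at most $d$, is the \emph{geometric dimension} of the net (see~\cite{CGOSZ26}).

\begin{definition}[\cite{AASY24}]
A $k$-CN is \emph{$(d,n)$-composite} if its language is the intersection of the languages of $n$ nets, each a $d$-CN. It is \emph{prime} if it is not $(d,n)$-composite for any $d<k$ and $n\ge1$. It is \emph{dimension-minimal} if it is not $(k-1,1)$-composite.
\end{definition}

\paragraph{Unbounded counter values.}
Following Karp and Miller~\cite{KM69}, we add a value $\omega$ above all integers and let $X_\omega=Q\times(\bbN\cup\{\omega\})^d$. For $x,y\in X_\omega$ we write $x\le y$ if they have the same state and $x[j]\le y[j]$ for every counter $j$. Let $\Omega(x)=\{j\mid x[j]=\omega\}$ and $\dn x=\{z\in X\mid z\le x\}$. We use two standard consequences of Dickson's lemma (see, e.g.,~\cite{FG09}).
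\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item Every $Y\subseteq X_\omega$ has finitely many minimal elements, and every element of $Y$ lies above one of them.
\item For downward-closed $D\subseteq X$, let $\Max(D)$ be the set of maximal elements of $\{y\in X_\omega\mid\dn y\subseteq D\}$. Then $\Max(D)$ is finite and $D=\bigcup_{y\in\Max(D)}\dn y$.
\end{enumerate}
For $\Omega\subseteq[d]$, a set $D\subseteq X$ is \emph{$\Omega$-closed} if it is closed under increasing the counters in $\Omega$. If $D$ is downward closed and $\Omega$-closed, then by maximality every $y\in\Max(D)$ satisfies $\Omega(y)\supseteq\Omega$.

For $D\subseteq X$, let $\lang(D)$ be the set of words accepted from some configuration in $D$. Let $\Post(D,u)$ be the downward closure of the set of configurations reached from $D$ by reading $u$. For $x\in X_\omega$ we write $\lang(x)$ and $\Post(x,u)$ when $D=\dn x$. By monotonicity, $\Post(x,u)$ is $\Omega(x)$-closed, and
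\begin{equation}
\label{eq:post}
uv\in\lang(x)\iff v\in\lang(\Post(x,u)).
\end{equation}

\paragraph{Ultrafilters.}
We fix a non-principal ultrafilter on $\bbN$. We write $\U m\;\varphi(m)$, and say that $\varphi(m)$ holds \emph{for almost all $m$}, if $\{m\mid\varphi(m)\}$ belongs to it. Only the following properties are needed.
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item The quantifier $\U$ commutes with negation and with finite conjunctions and disjunctions. Hence so does every string of such quantifiers.
\item For every $c\in\bbN$, almost all $m$ satisfy $m>c$.
\end{enumerate}
The order within a string matters: $\U m\,\U n\;(m<n)$ is true, while $\U n\,\U m\;(m<n)$ is false. A variable that is quantified later should be thought of as much larger.

\paragraph{Ramsey's theorem.}
We use the following form~\cite{GRS90}. For all $K$ and $c$ there is $t$ such that, for every colouring with $c$ colours of the subsets of $[t]$ of size at most $K$, some $H\subseteq[t]$ of size $K$ is \emph{homogeneous}: subsets of $H$ of equal size have equal colour.

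\section{A Prime $k$-Counter Net}
\label{sec:prime}

The language $L_k$ of Example~\ref{xmp:Lk} is recognised by the following $k$-CN $\cP_k$. It has initial states $p_1,\dots,p_k$ and further states $q_1,\dots,q_k$, of which $q_k$ is accepting. The state $p_j$ has an $a$-loop with effect $\vec e_j$, and $q_j$ has a $b_j$-loop with effect $-\vec e_j$. The letter $\#$ leads, with effect $\vec0$, from every $p_i$ to every $p_j$, from every $p_i$ to $q_1$, and from $q_j$ to $q_{j+1}$. Thus $\cP_k$ adds each segment to a counter of its choice and then subtracts the targets.

\begin{theorem}
\label{thm:main}
Let $k\ge1$. The language $L_k$ is not a Boolean combination of finitely many languages of $\eps$-CNs of geometric dimension less than $k$. In particular, $\cP_k$ is prime.
\end{theorem}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}

We consider words in which all targets are equal and each segment is either \emph{large}, meaning far above the target, or \emph{small}, meaning far below it. Such a word is in $L_k$ exactly when at least $k$ segments are large.

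A net with $k-1$ counters can profit from at most $k-1$ large segments. Indeed, in the limit a large segment may raise some counters to $\omega$, and a counter that has reached $\omega$ stays there. A large segment that creates no new $\omega$ can be made small at no cost. So if the net accepts when the segments in a set $H$ of size $k$ are large, then it still accepts after some member of $H$ is made small. Different factors may give up different members, but Ramsey's theorem provides a set $H$ for which they all agree.

The difficulty is to make sense of ``large'' and ``small'' in a way that does not depend on the net. The relative lengths of the segments matter, since a counter loaded by one segment may be drained by the next. We let the small segments \emph{increase} from left to right and the large segments \emph{decrease} from left to right. With the second convention, whatever is gained on a large segment outlasts the rest of the word, and so behaves like $\omega$. With the first, a small segment is long in comparison with all the finite counter values that precede it.

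\subsection{Large and Small Segments}
\label{sec:profiles}

A \emph{scheme} is a sequence of maps $u_1,\dots,u_T\colon\bbN\to\Sigma^*$. It describes the words $u_1(m_1)\cdots u_T(m_T)$. Given a set $I\subseteq[T]$ of positions that are to be large, define strings of quantifiers by letting $\U_I^{T+1}$ be empty and, for $i\in[T]$,
\[
\U_I^{i}=
\begin{cases}
\U m_i\;\U_I^{i+1}&\text{if }i\notin I,\\[2pt]
\U_I^{i+1}\;\U m_i&\text{if }i\in I.
\end{cases}
\]
Let $\U_I=\U_I^1$. This string lists the positions outside $I$ from left to right, and then those in $I$ from right to left. For example, for $T=5$ and $I=\{2,4,5\}$ it is $\U m_1\,\U m_3\,\U m_5\,\U m_4\,\U m_2$. The two cases of the definition are the two standard ways of extending a product to ultrafilters (see~\cite{HS12}).

\begin{definition}[Profile]
The \emph{profile} of a language $L$ with respect to a scheme is
\[
\Prof(L)=\bigl\{I\subseteq[T]\bigm|\U_I\;\bigl(u_1(m_1)\cdots u_T(m_T)\in L\bigr)\bigr\}.
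\]
For a net $\cV$ we write $\Prof(\cV)$ for $\Prof(\lang(\cV))$.
\end{definition}

By (U1), the map $\Prof$ commutes with the Boolean operations. We first compute it for $L_k$. The \emph{standard scheme} for $L_k$ with $t$ segments has $T=t+1$ and
\[
u_i(m)=a^m\#\quad(i\in[t]),\qquad u_{t+1}(m)=b_1^m\#\cdots\#b_k^m.
\]
For $I\subseteq[t]$ we write $I^+=I\cup\{t+1\}$.

\begin{lemma}
\label{lem:profileLk}
For the standard scheme and $I\subseteq[t]$, we have $I^+\in\Prof(L_k)$ if and only if $|I|\ge k$.
\end{lemma}
\begin{proof}
In $\U_{I^+}$, the variable $m_{t+1}$ comes after all $m_i$ with $i\in[t]\setminus I$ and before all $m_i$ with $i\in I$. By (U1) and (U2), the statement
\begin{equation}
\label{eq:scales}
\sum_{i\in[t]\setminus I}m_i<m_{t+1}\quad\text{and}\quad m_{t+1}<m_i\text{ for all }i\in I
\end{equation}
holds under $\U_{I^+}$. Consider values that satisfy~\eqref{eq:scales}. If $|I|\ge k$, then each bin can be given its own segment from $I$, and the word is in $L_k$. If $|I|<k$, then one of any $k$ disjoint sets avoids $I$. That set misses its target, so the word is not in $L_k$.
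\qed\end{proof}

The next lemma is the core of the proof. It holds for every scheme.

\begin{lemma}[Locality]
\label{lem:locality}
Let $\cV$ be an $\eps$-CN of geometric dimension $g$. Then $\Prof(\cV)$ is closed under supersets within $[T]$, and each of its members contains a member of size at most $g$.
\end{lemma}

\subsection{Pumping Arguments in Arbitrary Dimension}
\label{sec:pumping}

We now prove Lemma~\ref{lem:locality}. Fix a scheme and an $\eps$-CN $\cV$ with $d$ counters. For $x\in X_\omega$ and $i\in[T]$, let
\[
D_i(x)=\{z\in X\mid \U m\;\;z\in\Post(x,u_i(m))\}.
\]
This set is downward closed and $\Omega(x)$-closed, because each $\Post(x,u_i(m))$ is. For $x,y\in X_\omega$ we define two kinds of steps.
\begin{itemize}
\item There is a \emph{limit step} $x\to_i y$ if $\dn y\subseteq D_i(x)$.
\item There is a \emph{uniform step} $x\Rightarrow_i y$ if $\dn y\subseteq\Post(x,u_i(m))$ for almost all $m$.
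\end{itemize}
In a limit step, covering larger elements of $\dn y$ may require larger $m$. In a uniform step, a single $m$ serves all of $\dn y$. Every uniform step is a limit step, and the converse holds when no new $\omega$ appears.

\begin{lemma}
\label{lem:uniform}
If $x\to_i y$ and $\Omega(y)=\Omega(x)$, then $x\Rightarrow_i y$.
\end{lemma}
\begin{proof}
Obtain $z$ from $y$ by replacing each $\omega$ with $0$. Then $z\in D_i(x)$, so $z\in\Post(x,u_i(m))$ for almost all $m$. For each such $m$, the set $\Post(x,u_i(m))$ is downward closed and $\Omega(y)$-closed, so it contains $\dn y$.
\qed\end{proof}

Let $I\subseteq[T]$. An \emph{$I$-path} is a sequence $x_0,\dots,x_T\in X_\omega$ such that $x_0\in Q_0\times\{\vec0\}$, $\eps\in\lang(x_T)$, and
\[
x_{i-1}\to_i x_i\ \text{ for }i\in I,\qquad x_{i-1}\Rightarrow_i x_i\ \text{ for }i\in[T]\setminus I.
\]
It is \emph{tight} if $\Omega(x_{i-1})\subseteq\Omega(x_i)$ for all $i\in[T]$, and $x_i\in\Max(D_i(x_{i-1}))$ for all $i\in I$. The order of the quantifiers in $\U_I$ was chosen to make the following true.

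\begin{lemma}
\label{lem:paths}
If there is an $I$-path, then $I\in\Prof(\cV)$. If $I\in\Prof(\cV)$, then there is a tight $I$-path.
\end{lemma}
\begin{proof}
For $0\le i\le T$, write $v_i$ for the word $u_{i+1}(m_{i+1})\cdots u_T(m_T)$, and let
\[
Y_i=\{y\in X_\omega\mid\U_I^{i+1}\;\;v_i\in\lang(y)\}.
\]
Then $Y_T=\{y\mid\eps\in\lang(y)\}$, and by (U1) we have $I\in\Prof(\cV)$ if and only if $Y_0$ meets $Q_0\times\{\vec0\}$. For downward-closed $D\subseteq X$, the language $\lang(D)$ is the finite union of the $\lang(y)$ with $y\in\Max(D)$, and it contains $\lang(y)$ whenever $\dn y\subseteq D$. Hence, by (U1),
\begin{equation}
\label{eq:ideal}
\begin{aligned}
\U_I^{i+1}\;\;v_i\in\lang(D)&\iff\Max(D)\cap Y_i\ne\emptyset\\
&\iff\dn y\subseteq D\text{ for some }y\in Y_i.
\end{aligned}
\end{equation}
Fix $i\in[T]$ and $x\in X_\omega$, and let $P_m=\Post(x,u_i(m))$. It suffices to show two things. First, if $x$ has a step of the kind required at position $i$ to some $y\in Y_i$, then $x\in Y_{i-1}$. Second, if $x\in Y_{i-1}$, then it has such a step that meets the conditions for tightness.

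\smallskip\noindent\emph{Case $i\notin I$.}
By~\eqref{eq:post}, $x\in Y_{i-1}$ if and only if
\[
\U m\;\U_I^{i+1}\;\;v_i\in\lang(P_m).
\]
If $x\Rightarrow_i y$ and $y\in Y_i$, then this holds by~\eqref{eq:ideal}. Conversely, suppose that it holds, and let $Y'=\{y\in Y_i\mid\Omega(y)\supseteq\Omega(x)\}$. For almost all $m$, the set $\Max(P_m)$ meets $Y_i$ by~\eqref{eq:ideal}, and so it meets $Y'$, since $P_m$ is $\Omega(x)$-closed. For each such $m$ we therefore have $\dn y\subseteq P_m$ for some minimal element $y$ of $Y'$. There are finitely many minimal elements by (D1), so by (U1) one of them works for almost all $m$. This $y$ satisfies $x\Rightarrow_i y$, $y\in Y_i$ and $\Omega(y)\supseteq\Omega(x)$.

\smallskip\noindent\emph{Case $i\in I$.}
By~\eqref{eq:post}, $x\in Y_{i-1}$ if and only if
\[
\U_I^{i+1}\;\U m\;\;v_i\in\lang(P_m).
\]
Consider a fixed word $v$. By (D1) there are finitely many minimal configurations $z_1,\dots,z_s\in X$ from which $v$ is accepted. A downward-closed set $D$ satisfies $v\in\lang(D)$ exactly when it contains one of them. Hence, by (U1),
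\[
\U m\;\;v\in\lang(P_m)\iff\bigvee_{l=1}^s\U m\;\;z_l\in P_m\iff v\in\lang(D_i(x)).
\]
So $x\in Y_{i-1}$ if and only if $\U_I^{i+1}\;v_i\in\lang(D_i(x))$. By~\eqref{eq:ideal}, this holds if $x\to_i y$ for some $y\in Y_i$, and when it holds there is such a $y$ in $\Max(D_i(x))$. That $y$ has $\Omega(y)\supseteq\Omega(x)$, since $D_i(x)$ is $\Omega(x)$-closed.
\qed\end{proof}

Along a tight path, the set $\Omega(x_i)$ can grow at most $d$ times. This is all that is needed for the primality of $\cP_k$. To replace $d$ by the geometric dimension, let
\[
\Cyc(x)=\{\vec c\in\Cyc\mid\vec c[j]=0\text{ for all }j\notin\Omega(x)\}.
\]

\begin{lemma}
\label{lem:geometric}
If $y\in\Max(D_i(x))$ and $\Omega(y)\ne\Omega(x)$, then $\Cyc(x)\subsetneq\Cyc(y)$.
\end{lemma}
\begin{proof}
We have $\Omega(x)\subsetneq\Omega(y)$, so $\Cyc(x)\subseteq\Cyc(y)$. Suppose that the two spaces are equal. Pick $h\in\Omega(y)\setminus\Omega(x)$ and let $J=[d]\setminus\Omega(y)$. Every vector of $\Cyc$ that vanishes on $J$ also vanishes at $h$. So there are rationals $\lambda_j$ such that the linear form
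\[
\ell(\vec v)=\vec v[h]-\sum_{j\in J}\lambda_j\vec v[j]
\]
vanishes on $\Cyc$. Every path in the transition graph splits into cycles and fewer than $|Q|$ other transitions, so $\ell$ is bounded on the effects of paths. It is also bounded on $\dn x$, because $J\cup\{h\}$ is disjoint from $\Omega(x)$. Hence $\ell$ is bounded on the configurations reachable from $\dn x$.

Obtain $y_n$ from $y$ by replacing each $\omega$ with $n$. Then $y_n\in D_i(x)$. For $j\in J$ and all large $n$ we have $y_n+\vec e_j\notin D_i(x)$, since otherwise $\dn(y+\vec e_j)\subseteq D_i(x)$, contrary to the maximality of $y$. By (U1), for every large $n$ there is $m$ such that $\Post(x,u_i(m))$ contains $y_n$ but no $y_n+\vec e_j$ with $j\in J$. So some configuration $z\ge y_n$ is reachable from $\dn x$ and has $z[j]=y[j]$ for all $j\in J$. Then $\ell(z)\ge n-\sum_{j\in J}\lambda_jy[j]$, which is a contradiction for large $n$.
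\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:locality}]
Uniform steps are limit steps, so an $I$-path is also a $J$-path for every $J\supseteq I$. By Lemma~\ref{lem:paths}, $\Prof(\cV)$ is closed under supersets.

Now let $I\in\Prof(\cV)$, take a tight $I$-path $x_0,\dots,x_T$, and let
\[
I'=\{i\in I\mid\Omega(x_i)\ne\Omega(x_{i-1})\}.
\]
By Lemma~\ref{lem:uniform} the steps at the positions in $I\setminus I'$ are uniform. So the same sequence is an $I'$-path, and $I'\in\Prof(\cV)$. The subspaces $\Cyc(x_0)\subseteq\dots\subseteq\Cyc(x_T)$ of $\Cyc$ grow strictly at every $i\in I'$, by Lemma~\ref{lem:geometric}. Thus $|I'|\le g$.
\qed\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}

Suppose that $L_k$ is a Boolean combination of $\lang(\cV_1),\dots,\lang(\cV_n)$, where each $\cV_j$ is an $\eps$-CN of geometric dimension less than $k$. Take $t$ from Ramsey's theorem for $K=k$ and $2^n$ colours, and use the standard scheme with $t$ segments. Give each $I\subseteq[t]$ of size at most $k$ the colour $\{j\in[n]\mid I^+\in\Prof(\cV_j)\}$. Let $H$ be a homogeneous set of size $k$, and let $J\subseteq H$ have size $k-1$. We claim that for every $j\in[n]$,
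\[
J^+\in\Prof(\cV_j)\iff H^+\in\Prof(\cV_j).
\]
The forward implication is closure under supersets. Conversely, if $H^+\in\Prof(\cV_j)$, then by Lemma~\ref{lem:locality} it contains a member of $\Prof(\cV_j)$ of size at most $k-1$. This member is contained in $I^+$ for some $I\subseteq H$ of size $k-1$, and so $I^+\in\Prof(\cV_j)$. Since $I$ and $J$ have the same colour, $J^+\in\Prof(\cV_j)$.

As $\Prof$ commutes with Boolean operations, $\Prof(L_k)$ contains both of $J^+$ and $H^+$ or neither. This contradicts Lemma~\ref{lem:profileLk}.
\qed

\begin{remark}[Two Letters Suffice]
\label{rmk:binary}
Let $M_{k,t}$ consist of the words $a^{m_1}\#\cdots a^{m_t}\#a^{m}$ in which $m_i\ge m$ for at least $k$ indices $i$, and let $M_k=\bigcup_{t\ge k}M_{k,t}$. A $k$-CN recognises $M_k$ by loading $k$ segments of its choice into separate counters, and decrementing all the counters on each letter of the last block. If we put $u_{t+1}(m)=a^m$ in the standard scheme, then~\eqref{eq:scales} shows that Lemma~\ref{lem:profileLk} holds for $M_{k,t}$ and for $M_k$. So Theorem~\ref{thm:main} holds for $M_k$ too, and there are prime $k$-CNs over a two-letter alphabet.
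\end{remark}

It was observed in~\cite{AASY24} that a composite $2$-CN may need arbitrarily many factors. For $M_{k,t}$ we can give the exact number, and it shows that Ramsey's theorem is inherent in the problem. For $k\ge2$, let $R_k(n)$ be the least $t$ such that every colouring of the $(k-1)$-subsets of $[t]$ with $n$ colours has a \emph{monochromatic} $k$-set, that is, one whose $(k-1)$-subsets all have the same colour.

\begin{proposition}
\label{prop:ramsey}
Let $t\ge k\ge2$ and $n\ge1$. Then $M_{k,t}$ is an intersection of $n$ languages of $(k-1)$-CNs if and only if $t<R_k(n)$.
\end{proposition}
\begin{proof}
Suppose that $M_{k,t}=\bigcap_{j=1}^n\lang(\cV_j)$ for $(k-1)$-CNs $\cV_j$, and use the scheme of Remark~\ref{rmk:binary}. A $(k-1)$-set $J$ has $J^+\notin\Prof(M_{k,t})$, so we may colour it by some $j$ with $J^+\notin\Prof(\cV_j)$. For every $k$-set $H$ and every $j$ we have $H^+\in\Prof(\cV_j)$. By Lemma~\ref{lem:locality}, some $(k-1)$-subset $J$ of $H$ has $J^+\in\Prof(\cV_j)$, and hence does not have colour $j$. So no $k$-set is monochromatic, and $t<R_k(n)$.

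Conversely, take a colouring of the $(k-1)$-subsets of $[t]$ by $[n]$ with no monochromatic $k$-set. The $(k-1)$-CN $\cV_j$ checks that its input has the form $a^{m_1}\#\cdots a^{m_t}\#a^m$, guesses a $(k-1)$-set $J$ whose colour is not $j$, and verifies that $m_i\ge m$ for all $i\in J$. Let $S=\{i\mid m_i\ge m\}$. If $|S|\ge k$, then for every $j$ the set $S$ has a $(k-1)$-subset whose colour is not $j$, so all the nets accept. If $|S|<k$, then $S$ has at most one $(k-1)$-subset. The net indexed by its colour rejects, and if there is no such subset then all the nets reject.
\qed\end{proof}

For example, $M_{2,t}$ needs exactly $t$ factors of dimension one. Since $R_3(3)=17$~\cite{GG55}, three $2$-CNs suffice for $M_{3,16}$ but not for $M_{3,17}$.

\section{Primality of Counter Nets is $\Pi^0_2$-Complete}
\label{sec:pi2}

We now determine how undecidable primality and dimension-minimality are. No net in this section has $\eps$-transitions.

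\begin{theorem}
\label{thm:pi2}
For every fixed $k\ge2$, primality and dimension-minimality of $k$-CNs are $\Pi^0_2$-complete. For all fixed $1\le d<k$ and $n\ge1$, being $(d,n)$-composite is $\Sigma^0_2$-complete.
\end{theorem}

We reduce from the question whether a register machine $\cM$ halts on infinitely many inputs, which is $\Pi^0_2$-complete~\cite{Minsky67,Soare87}. Such a machine has registers $1,\dots,h$ and finitely many labels, among them an initial and a halting label. Each non-halting label has an instruction that either increments a register and jumps, or tests a register for zero, decrements it if it is positive, and jumps according to the test. The input is placed in register $1$, and the other registers start at zero.

As in~\cite{AASY24}, we build a union of two nets in which a one-counter component usually makes the other component redundant. Here the exceptions will be the halting computations of $\cM$. Each of them contributes only a regular language, but infinitely many together force primality.

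A \emph{snapshot} is a word $\ell\,c_1^{\vec v[1]}\cdots c_h^{\vec v[h]}$, where $\ell$ is a label and $\vec v\in\bbN^h$. A snapshot with a non-halting label prescribes a next label and an update $\vec\Delta\in\{-1,0,1\}^h$. Both depend only on $\ell$ and on which entries of $\vec v$ are zero. Let $R$ be the regular language of sequences of snapshots in which
\begin{itemize}
\item the first has the initial label and $\vec v[2]=\dots=\vec v[h]=0$,
\item the last, and only the last, has the halting label, and
\item each snapshot after the first has the label prescribed by its predecessor.
\end{itemize}
If $u\in R$ has vectors $\vec v_1,\dots,\vec v_p$ and prescribed updates $\vec\Delta_1,\dots,\vec\Delta_{p-1}$, let
\[
\err(u)=\max_{i<p,\;j\in[h]}\bigl|\vec v_{i+1}[j]-\vec v_i[j]-\vec\Delta_i[j]\bigr|,
\]
with $\err(u)=0$ if $p=1$. The words with $\err(u)=0$ are the halting computations of $\cM$, one for each input on which it halts. Using nondeterminism to gain from an incorrect step is a standard device for weighted automata and one-counter nets~\cite{ABK22,HMT13}. We need the following version.

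\begin{lemma}
\label{lem:error}
One can construct a $1$-CN $\cB$ with $\lang(\cB)=R$ such that, for $u\in R$, the largest counter value at the end of an accepting run on $u$ is $|u|+\err(u)$.
\end{lemma}
\begin{proof}
The net checks membership in $R$ in its states and adds $1$ on every letter. At most once, it also guesses a non-final snapshot $i$, a register $j$ and a sign $s\in\{-1,1\}$. It then adds a further $-s$ on each $c_j$ in snapshot $i$, a further $-s\vec\Delta_i[j]$ on the label of snapshot $i+1$, and a further $s$ on each $c_j$ in snapshot $i+1$. All effects are non-negative, so no run is blocked by the counter. The possible final values are $|u|$ and $|u|+s(\vec v_{i+1}[j]-\vec v_i[j]-\vec\Delta_i[j])$.
\qed\end{proof}

Fix $k\ge2$. We build a $k$-CN $\cC$ as the disjoint union of two nets $\cC_1$ and $\cC_2$. Both accept only words of the form
\[
u\,\$\,\lambda\,\$\,z,\qquad u\in R,\quad\lambda\in(\{a_2,\dots,a_k\}^*\#)^*,\quad z\in\{b_1,\dots,b_k\}^*.
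\]
We view $\lambda$ as a list of \emph{entries}, each followed by $\#$.
\begin{itemize}
\item The net $\cC_1$ uses only one counter. It runs $\cB$ on $u$, and then subtracts $1$ on the first $\$$ and on each letter of $z$. It accepts if and only if $|z|<|u|+\err(u)$.
\item The net $\cC_2$ adds $|u|$ to counter $1$. It then chooses one entry $y$ of $\lambda$ and, on each letter $a_j$ of $y$, moves one unit from counter $1$ to counter $j$. Finally, it subtracts $1$ from counter $j$ on each letter $b_j$. It accepts if and only if some entry $y$ satisfies $|z|_{b_1}\le|u|-|y|$ and $|z|_{b_j}\le|y|_{a_j}$ for $2\le j\le k$.
\end{itemize}

To prove primality we count residuals, in the manner of the real-time hierarchy arguments of~\cite{FMR68}. Monotonicity saves one in the exponent, and this is what separates $k-1$ counters from $k$. For a language $L$, let $\nu_L(N)$ be the number of distinct sets $\{z\mid |z|\le N,\ wz\in L\}$ as $w$ ranges over all words.

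\begin{lemma}
\label{lem:counting}
If $L$ is a Boolean combination of finitely many languages of $d$-CNs, where $d\ge1$, then $\log\nu_L(N)=O(N^{d-1}\log N)$.
\end{lemma}
\begin{proof}
The value of $\nu$ for a Boolean combination is at most the product of its values for the constituents. So we may assume that $L$ is the language of one $d$-CN, whose effects have entries of absolute value at most $W$. Capping every counter at $WN$ does not change which words of length at most $N$ are accepted from a configuration. Hence the set associated with $w$ is determined by
\[
\Post(Q_0\times\{\vec0\},w)\cap\bigl(Q\times\{0,\dots,WN\}^d\bigr).
\]
This set is downward closed. It is therefore determined by giving, for each state and each choice of the first $d-1$ counter values, the number of values that the last counter can take. Thus $\nu_L(N)\le(WN+2)^{|Q|(WN+1)^{d-1}}$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:pi2}]
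A net is prime when every finite list of $(k-1)$-CNs has a word on which their intersection disagrees with it. Membership of a word is decidable, so this condition is in $\Pi^0_2$. The other upper bounds follow in the same way. For the lower bounds, we show that $\lang(\cC)$ is the language of a $1$-CN if $\cM$ halts on finitely many inputs, and that $\cC$ is prime otherwise.

Suppose that $\cM$ halts on finitely many inputs. Every word accepted by $\cC_2$ has $|z|\le|u|$, so it is also accepted by $\cC_1$ unless $\err(u)=0$. There are finitely many $u$ with $\err(u)=0$. For each of them, the words of $\lang(\cC_2)$ that begin with $u\$$ form a regular language, since the sum of the counters never exceeds $|u|$. So $\lang(\cC)$ is the union of $\lang(\cC_1)$ and a regular language, and is recognised by a $1$-CN.

Suppose that $\cM$ halts on infinitely many inputs. Then there are words $u\in R$ with $\err(u)=0$ of arbitrarily large length $N$. Fix one, and let $S_N$ be the set of vectors in $\bbN^k$ whose entries sum to $N$. For $S\subseteq S_N$, let $\lambda_S$ list the entries $a_2^{\vec v[2]}\cdots a_k^{\vec v[k]}$ for $\vec v\in S$. For $\vec v\in S_N$, let $z_{\vec v}=b_1^{\vec v[1]}\cdots b_k^{\vec v[k]}$, a word of length $N$. The net $\cC_1$ rejects $u\$\lambda_S\$z_{\vec v}$. The net $\cC_2$ accepts it exactly when $\vec v\le\vec v'$ for some $\vec v'\in S$, that is, when $\vec v\in S$. Distinct sets $S$ thus give distinct residuals, and
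\[
\log_2\nu_{\lang(\cC)}(N)\ge|S_N|=\binom{N+k-1}{k-1}\ge\frac{N^{k-1}}{(k-1)!}
\]
for infinitely many $N$. By Lemma~\ref{lem:counting} with $d=k-1$, the net $\cC$ is prime.
\qed\end{proof}

\begin{remark}[Dimension One]
The hypothesis $k\ge2$ is necessary. For a $1$-CN, both primality and dimension-minimality mean that the language is not regular. This is a $\Pi^0_1$ property, because equality with a given regular language is decidable. Indeed, inclusion in a regular language is a coverability question. The converse inclusion reduces, by adding an end marker and trimming the finite automaton, to trace inclusion of a finite-state system in a Petri net, which is decidable~\cite{JEM99}.
\end{remark}

\section{Expressiveness Trade-Offs between Dimension and the Number of Factors}
\label{sec:tradeoff}

A product construction merges factors of dimensions $d$ and $d'$ into one factor of dimension $d+d'$. We show that, in general, merging is the only way to change the dimensions in a decomposition. For a vector $\vec k=(k_1,\dots,k_r)$ of positive integers, let
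\[
L_{\vec k}=L_{k_1}\,\$\,L_{k_2}\,\$\cdots L_{k_r}\,\$.
\]

\begin{theorem}
\label{thm:packing}
For $n\ge1$ and $d_1,\dots,d_n\in\bbN$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Items of sizes $k_1,\dots,k_r$ can be packed into bins of capacities $d_1,\dots,d_n$. That is, some $f\colon[r]\to[n]$ satisfies $\sum_{s\in f^{-1}(j)}k_s\le d_j$ for all $j\in[n]$.
\item $L_{\vec k}=\bigcap_{j=1}^n\lang(\cV_j)$, where each $\cV_j$ is a $d_j$-CN.
\item $L_{\vec k}$ is a Boolean combination of $\lang(\cV_1),\dots,\lang(\cV_n)$, where each $\cV_j$ is an $\eps$-CN of geometric dimension at most $d_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given (a), let $\cV_j$ check that its input consists of $r$ parts, each ended by $\$$, and run $\cP_{k_s}$ on part $s$ for every $s\in f^{-1}(j)$, using fresh counters each time. This gives (b), and (b) clearly implies (c).

Assume (c), and let $K=k_1+\dots+k_r$. For a number $t$ chosen below, concatenate the standard schemes with $t$ segments for $L_{k_1},\dots,L_{k_r}$, appending $\$$ to the last map of each. For a tuple $\vec I=(I_1,\dots,I_r)$ of subsets of $[t]$, let $\vec I^+$ be the set of positions that consists of $I_s^+$ within the $s$-th scheme, for each $s$. The string $\U_{\vec I^+}$ lists the variables of the $s$-th scheme in the same order as $\U_{I_s^+}$ does. So, by (U1) and Lemma~\ref{lem:profileLk},
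\begin{equation}
\label{eq:product}
\vec I^+\in\Prof(L_{\vec k})\iff|I_s|\ge k_s\text{ for all }s\in[r].
\end{equation}

Colour each $S\subseteq[t]$ of size at most $K$ by the set of pairs $(j,\vec c)\in[n]\times\bbN^r$ with the following property: the entries of $\vec c$ sum to $|S|$, and cutting $S$ in increasing order into pieces of sizes $\vec c[1],\dots,\vec c[r]$ gives a tuple $\vec I$ with $\vec I^+\in\Prof(\cV_j)$. The number of colours is bounded independently of $t$, so for large $t$ there is a homogeneous set of size $K$. Cut it in increasing order into sets $H_1,\dots,H_r$ of sizes $k_1,\dots,k_r$. For tuples with $I_s\subseteq H_s$ for all $s$, whether $\vec I^+\in\Prof(\cV_j)$ now depends only on $j$ and on the vector $(|I_1|,\dots,|I_r|)$. Let $G_j$ be the set of vectors $\vec c\le\vec k$ for which the answer is positive.

By Lemma~\ref{lem:locality}, $G_j$ is upward closed among the vectors below $\vec k$. If it is non-empty, then by the same lemma it contains a vector $\vec c_j$ whose entries sum to at most $d_j$. If it is empty, put $\vec c_j=\vec0$. Let $\vec c$ be the entrywise maximum of $\vec c_1,\dots,\vec c_n$. Each $G_j$ contains both of $\vec c$ and $\vec k$ or neither. Since $\Prof$ commutes with Boolean operations, \eqref{eq:product} forces $\vec c=\vec k$. So for each $s$ we can choose $f(s)\in[n]$ with $\vec c_{f(s)}[s]=k_s$. Then $\sum_{s\in f^{-1}(j)}k_s\le\sum_{s}\vec c_j[s]\le d_j$ for every $j$, which is (a).
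\qed\end{proof}

Let $\Comp(d,n)$ be the class of intersections of $n$ languages of $d$-CNs. The theorem determines all inclusions between these classes.

\begin{corollary}
\label{cor:classes}
Let $d,n,n'\ge1$ and $d'\ge0$. Then $\Comp(d,n)\subseteq\Comp(d',n')$ if and only if $n\le n'\lfloor d'/d\rfloor$.
\end{corollary}
\begin{proof}
If the inequality holds, split the $n$ factors into $n'$ groups of at most $\lfloor d'/d\rfloor$ factors, and take the product of each group. If it fails, let $\vec k=(d,\dots,d)$ have $n$ entries. By Theorem~\ref{thm:packing}, $L_{\vec k}$ is in $\Comp(d,n)$ but not in $\Comp(d',n')$.
\qed\end{proof}

For example, three $2$-CNs cannot always be replaced by two $3$-CNs, although both use six counters in total. The case $d=n'=1$ recovers the strict dimension hierarchy of~\cite{AASY24}. We also see that the dimension of a language and the dimension of its best decomposition can be prescribed independently.

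\begin{corollary}
For all $1\le d\le k$ there is a dimension-minimal $k$-CN that is $(d,n)$-composite for some $n$, but is not $(d-1,n)$-composite for any $n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:packing} to $\vec k=(d,1,\dots,1)$, with $k-d$ entries equal to $1$ after the first.
\qed\end{proof}

\section{Discussion}
\label{sec:discussion}

Prime counter nets exist in every dimension, recognising them is $\Pi^0_2$-complete from dimension two onwards, and the classes of $(d,n)$-composite languages have no inclusions beyond those given by products. The first and last of these facts come from Lemma~\ref{lem:locality}. That lemma applies to any family of words built from finitely many independently parametrised blocks, so it may serve as a general tool for lower bounds on the dimension of VASS languages.

Geometric dimension in Theorem~\ref{thm:main} cannot be weakened to the SCC dimension of~\cite{CGOSZ26}, at least for $M_k$. In the net of Remark~\ref{rmk:binary}, the cycles within any one strongly connected component span a space of dimension at most one.

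Our proofs use monotonicity throughout, and we leave open whether $L_k$ is a finite intersection of languages of $(k-1)$-dimensional VASS that accept by reaching a given configuration. We also do not know the exact number of factors needed for $L_k$ restricted to $t$ segments. The first half of the proof of Proposition~\ref{prop:ramsey} applies to this language, but it gives only a lower bound.

\end{document}
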